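# The mod 3 invariants of W(E₆) from a plane quartic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mimura, Sambe and Tezuka proved by a computer-assisted calculation that $H^*(BT;\mathbb F_3)^{W(E_6)}$ is generated by thirteen explicit elements. We give a short proof that can be checked by hand, and a complete set of relations. The Weyl group preserves a plane quartic up to translation, and the generators are leading coefficients, resultants and residues attached to that quartic.

## 1. Introduction

Let $T$ be a maximal torus of the simply connected compact group $E_6$, let $W$ be the Weyl group, and put $S=H^*(BT;\mathbb F_3)$.

**Theorem.**

1. The algebra $S^W$ is generated by the thirteen elements
$$x_4,\ x_8,\ y_{10},\ x_{20},\ y_{22},\ y_{26},\ x_{36},\ x_{48},\ x_{54},\ y_{58},\ y_{60},\ y_{64},\ y_{76}$$
of [MST], whose definitions are recalled in §2 and §6. Equivalently, it is generated by the elements $a_i,u_i,N_i,v_i$ $(i=1,2,3)$ and $w$ of §3. The two lists differ by an explicit triangular substitution.
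2. The ideal of all relations among these generators is generated by (R1)–(R4) below.
3. The Poincaré series of $S^W$ is
$$\frac{1+q^{20}+q^{22}+q^{26}-q^{30}+q^{40}+q^{42}+q^{44}+q^{46}+q^{48}-q^{50}-q^{56}+q^{58}+q^{60}+q^{64}-q^{68}+q^{76}}{(1-q^4)(1-q^8)(1-q^{10})(1-q^{36})(1-q^{48})(1-q^{54})}.$$

**Previous work.** The description of $S^W$ was announced by Toda [T] and proved by Mimura, Sambe and Tezuka [MST, Theorem 4.13 and Proposition 4.7]. I know of no other proof. They find $x_{36}$ by elimination from a 2600-term machine expansion, and determine the invariant field from an explicit equation of degree 27. They then pass to the ring using two weight filtrations and a table of 24 relations. Kameko and Mimura [KMi] proved that $H^*(BE_6;\mathbb F_3)\to S^W$ is onto, taking results on the cohomology of $BE_6$ as input.

**What is new.** The proof is new, as is the uniform description of the generators and relations.

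- All thirteen invariants come from one quartic, whose symmetry is visible in formula (5).
- Generation follows from a rank count, $1+2+3+2+1=9$. In place of the multiplication table, it uses only the two short relations (R1) and (R2).
- The relations are deduced afterwards and proved complete.

The proof of generation is §§2–4. Section 5 treats the relations, and §6 translates into the notation of [MST].

Part 2 replaces the table in [MST, Lemma 4.9], which cannot be taken literally. For example, its formula for $y_{60}y_{10}$, of degree 70, contains a term of degree 44. Every valid relation, in that table or not, follows from ours.

**Sources of ideas.** The coordinates, the elements (2), and the idea of inverting $x_4$ and counting field degrees come from [MST]. Lemma 2 explains transformation formulas that were calculated there. In characteristic zero, the coefficients of the versal deformation of $X^3+Y^4$ are basic invariants of $W$. This goes back to Brieskorn and Tyurina; see [Sh] and [KMo] for explicit forms, and [SB] for related results in all characteristics. In characteristic 3 one cannot complete the cube, so a translation survives, as it does for Weierstrass equations [D]. Our generators resemble the vector invariants of $\mathbb Z/3$ in [CSW], with a residue in place of the transfer. No result of these papers is used.

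Besides basic commutative algebra, Galois theory and the root data in [B], we use two standard facts.

- **Minkowski's lemma.** A finite subgroup of $GL_n(\mathbb Z)$ injects into $GL_n(\mathbb F_3)$.
- **Systems of parameters.** Suppose $n$ forms of positive degrees $d_1,\dots,d_n$ in $n$ variables have only the trivial common zero over the algebraic closure. Then they are algebraically independent, and the polynomial ring is free of rank $d_1\cdots d_n$ over the subalgebra they generate.

## 2. The quartic

### The group

By [B, Planche V], there are orthonormal vectors $t_1,\dots,t_5$ and a vector $t$ orthogonal to them, with $|t|^2=4/3$, such that the roots of $E_6$ are
$$\pm t_i\pm t_j\quad(i\ne j),\qquad \pm\left(\tfrac34t+\tfrac12(\pm t_1\pm\dots\pm t_5)\right),$$
with an even number of minus signs in the inner bracket. These six vectors form a basis of the weight lattice once 2 is inverted. Hence
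$$S=\mathbb F_3[t,t_1,\dots,t_5],$$
with generators in cohomological degree 2.

The group $W$ has order $51840$. It is generated by $W(D_5)$ and the reflection in $\alpha_1=\frac34t+\frac12(t_1-t_2-\dots-t_5)$. Here $W(D_5)$ fixes $t$ and acts on the $t_i$ by permutations and even sign changes.

Put $s=t_5$ and $\tau=t_1+t_2+t_3+t_4$. Let $\sigma$ be the product of the reflections in the orthogonal roots $\frac34t+\frac12s\pm\frac12\tau$. Then
$$\sigma t=-\tfrac12t-s,\qquad \sigma s=\tfrac12s-\tfrac34t,\qquad \sigma t_i=t_i-\tfrac12\tau\quad(i\le4).$$
Since $\sigma(t_1-t_5)=\alpha_1$, we have $W=\langle W(D_5),\sigma\rangle$.

From now on we work in characteristic 3, where
$$\sigma t=t-s,\qquad \sigma s=-s,\qquad \sigma t_i=t_i+\tau\quad(i\le4).\tag{1}$$

### The quartic and its coefficients

Let $p_i$ be the $i$-th elementary symmetric function of $t_1^2,\dots,t_5^2$, and let $c_5=t_1\cdots t_5$. Define
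$$\begin{gathered}
x_4=p_1,\qquad x_8=p_2-p_1^2,\qquad y_{10}=c_5-tx_8-t^3x_4,\\
h_{10}=c_5+tx_8+t^3x_4,\qquad h_{12}=p_3+th_{10},\qquad h_{16}=p_4+t^3h_{10},\\
h_{18}=t^9-t^7x_4+t^5x_8+t^3(x_4x_8-h_{12})+t(h_{16}-x_8^2).
\end{gathered}\tag{2}$$
Let $X,Y$ be indeterminates of degrees 8 and 6, fixed by $W$. Put $e=t^3-x_4t$ and
$$\begin{aligned}
G(X,Y)&=(Y^2-x_4X-p_3)^2-(X-x_8)(X^2-c_5Y-p_4),\\
F(X,Y)&=G\big(X+t(Y-e),\ Y+e\big),\\
g&=h_{12}^2-x_8h_{16}-F(0,0).
\end{aligned}$$
The elements (2), as well as $G$, $F$ and $g$, are homogeneous and $W(D_5)$-invariant.

**Lemma 1.** We have
$$F=(Y^2-x_4X-h_{12})^2-(X-x_8)(X^2-y_{10}Y-h_{16})+h_{18}Y-g.$$

*Proof.* With $p=p_3-t^3e$, the definition of $F$ reads
$$\begin{aligned}F={}&(Y^2-t^3Y-x_4X-p)^2-X^3-t^3(Y-e)^3+x_8\big(X+t(Y-e)\big)^2\\&+\big(X+t(Y-e)-x_8\big)\big(c_5(Y+e)+p_4\big).\end{aligned}$$
On both sides of the claimed identity, the coefficients of $Y^4,Y^3,X^3,XY^2,X^2$ are $1,0,-1,x_4,x_4^2+x_8$. The constant terms agree by the definition of $g$. The remaining coefficients of $F$ are
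$$\begin{aligned}
XY&:\quad c_5-tx_8-t^3x_4=y_{10},\\
Y^2&:\quad t^6+p+t^2x_8+tc_5=h_{12},\\
X&:\quad p_4-x_4p_3+eh_{10}=h_{16}-x_4h_{12},\\
Y&:\quad tp_4-t^3p_3+t^6e+t^2ex_8-x_8c_5=h_{18}-x_8y_{10},
\end{aligned}$$
as required. The last line uses $tp_4-t^3p_3=th_{16}-t^3h_{12}$. ∎

**Lemma 2.** There is $d\in S$ such that $(\sigma F)(X,Y)=F(X+d,Y)$.

*Proof.* We rewrite $F$ in a form that shows the symmetry. Put
$$A=(t_1+t_2)^2,\quad B=(t_1-t_2)^2,\quad C=(t_3+t_4)^2,\quad D=(t_3-t_4)^2,$$
and let $\epsilon_i$ be their elementary symmetric functions. Put
$$r_0=AB+CD,\quad r_1=AC+BD,\quad r_{-1}=AD+BC,\qquad \omega_j=t+js\quad(j=0,\pm1).$$
By (1), $\sigma$ swaps $A$ and $C$ and fixes $B$ and $D$. So it fixes $s^2$, the $\epsilon_i$ and the pair $(\omega_1,r_1)$, and it swaps $(\omega_0,r_0)$ with $(\omega_{-1},r_{-1})$.

We have $t_1^2+t_2^2=-(A+B)$ and $t_1t_2=A-B$, and likewise for $t_3,t_4$. Hence $\pi:=t_1t_2t_3t_4=r_1-r_{-1}$, and the first three elementary symmetric functions of $t_1^2,\dots,t_4^2$ are
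$$-\epsilon_1,\qquad \epsilon_1^2-\epsilon_2,\qquad \epsilon_3-\epsilon_1\epsilon_2+\epsilon_1r_0.$$
It follows that
$$x_4=s^2-\epsilon_1,\qquad x_8=-\epsilon_2-s^2x_4,\tag{3}$$
and that $\kappa:=\epsilon_1r_0-p_3-x_4x_8$ is fixed by $\sigma$.

Now $G$ is the discriminant of the quadratic
$$\Phi(\mu)=(X-x_8)\mu^2+(Y^2-x_4X-p_3)\mu+(X^2-c_5Y-p_4).$$
Therefore $G=\Phi'(\mu)^2-(X-x_8)\Phi(\mu)$ for every $\mu$. Comparing coefficients of $\mu$ shows that
$$\mu\,\Phi(\mu)=\mu(\mu^2-x_4\mu-X)^2+(\mu Y+c_5)^2-\prod_{i=1}^5(\mu+t_i^2).$$
Take $\mu=-s^2$. The product vanishes and $c_5=s\pi$, so $\Phi(-s^2)$ is a difference of two squares. Thus $G=Q^2-L_0L_1L_{-1}$, where
$$Q=\Phi'(-s^2),\qquad L_0=X-x_8,\qquad L_{\pm1}=X-s^4-x_4s^2\pm(sY-\pi).$$
By (3) and the identity $-\epsilon_2\mp\pi=r_{\pm1}-r_0$,
$$Q=Y^2+\epsilon_1(L_0-r_0)+\kappa,\qquad L_j=(L_0-r_0)+jsY-\epsilon_1j^2s^2+r_j.\tag{4}$$

Now make the substitution that turns $G$ into $F$. By (3), $e=\omega_0\omega_1\omega_{-1}+\epsilon_1t$. Put $\tilde Y=Y+\omega_0\omega_1\omega_{-1}$. The substitution sends
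$$Y\mapsto \tilde Y+\epsilon_1t,\qquad L_0-r_0\mapsto \tilde X+t\tilde Y-\epsilon_1t^2,$$
where $\tilde X=X+d_0$ for a suitable $d_0\in S$. Inserting this in (4) gives
$$F=(\tilde Y^2+\epsilon_1\tilde X+\kappa)^2-\prod_{j=0,\pm1}\big(\tilde X+\omega_j\tilde Y-\epsilon_1\omega_j^2+r_j\big).\tag{5}$$
So $\sigma$ fixes $F(X-d_0,Y)$, and we may take $d=\sigma d_0-d_0$. ∎

## 3. Thirteen invariants

Put $(a_1,a_2,a_3)=(x_4,-x_8,y_{10})$ and $(b_1,b_2,b_3)=(h_{12},h_{16},h_{18})$. Define
$$\ell_i(X)=a_iX+b_i,\qquad f(X)=X^3+a_2X^2+(a_2^2-b_2)X+g.$$
Note that $\ell_2=a_2^2-f'$. By *translation by $d$* we mean replacing $(a_i,b_i,g)$ by $(a_i,\ell_i(d),f(d))$. This replaces $\ell_i(X)$ and $f(X)$ by $\ell_i(X+d)$ and $f(X+d)$.

Lemma 1 says that
$$F=(Y^2-\ell_1(X))^2+Y\ell_3(X+a_2)-f(X+a_2).$$
Compare powers of $Y$ in Lemma 2. We see that $\sigma$ acts as $X\mapsto X+d$ on $\ell_1(X)$, $\ell_3(X+a_2)$ and $f(X+a_2)$. The coefficient of $X^2$ in the last of these gives $\sigma a_2=a_2$. Hence $\sigma$ acts as $X\mapsto X+d$ on $\ell_1,\ell_3,f$, and also on $\ell_2=a_2^2-f'$.

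Consequently, *every polynomial in the $a_i,b_i,g$ that is unchanged by all translations lies in $S^W$.*

For a polynomial $\varphi(X)$, let $\rho(\varphi)$ be the coefficient of $X^2$ in the remainder of $\varphi$ on division by $f$. This is the sum of the residues of $\varphi\,dX/f$. Translating both $\varphi$ and $f$ translates the remainder, so it does not change $\rho(\varphi)$. Leading coefficients and resultants are also unchanged by translation. We obtain the following elements of $S^W$.

| Invariants | Degrees |
|---|---|
| $a_1,a_2,a_3$ | 4, 8, 10 |
| $u_1=[23],\ u_2=[31],\ u_3=[12]$, where $[ij]=a_ib_j-a_jb_i$ | 26, 22, 20 |
| $N_i=\operatorname{Res}(f,\ell_i)=b_i^3-a_2a_ib_i^2+(a_2^2-b_2)a_i^2b_i-a_i^3g$ | 36, 48, 54 |
| $v_i=\rho(\ell_1^2\ell_2^2\ell_3^2/\ell_i)$ | 64, 60, 58 |
| $w=\rho(\ell_1^2\ell_2^2\ell_3^2)$ | 76 |

Division by $f$ gives $\rho(1)=\rho(X)=0$ and
$$\begin{gathered}\rho(X^2)=1,\qquad \rho(X^3)=-a_2,\qquad \rho(X^4)=b_2,\\ \rho(X^5)=a_2b_2+a_2^3-g,\qquad \rho(X^6)=b_2^2+a_2^2b_2-a_2^4-a_2g.\end{gathered}\tag{6}$$

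Any translation invariant can be evaluated in $S[a_i^{-1}]$ after translating by $-b_i/a_i$. We call this *working in chart $i$*. It amounts to the substitution
$$b_i\mapsto0,\qquad b_j\mapsto\beta_j:=[ij]/a_i,\qquad g\mapsto-N_i/a_i^3.\tag{7}$$

We need two relations:
$$a_1u_1+a_2u_2+a_3u_3=0,\tag{R1}$$
$$a_1v_1+a_2v_2+a_3v_3=a_2^3u_2^2.\tag{R2}$$
The first is a determinant with a repeated row. The left side of the second is $\rho(\Pi\Pi')$, where $\Pi=\ell_1\ell_2\ell_3$. Work in chart 2, where $\ell_2=a_2X$ and $\rho(X^4)=0$. Writing $\ell_1\ell_3=q_2X^2+q_1X+q_0$, we get
$$\Pi\Pi'=a_2^2\big(-q_1q_2X^4+(q_0q_2-q_1^2)X^3+q_0^2X\big).$$
Hence $\rho(\Pi\Pi')=a_2^3(q_1^2-q_0q_2)=a_2^3\operatorname{disc}(\ell_1\ell_3)=a_2^3u_2^2$.

## 4. They generate

Put $P=\mathbb F_3[a_1,a_2,a_3,N_1,N_2,N_3]$, and consider the $P$-module
$$M=P+\sum_iPu_i+\sum_{i\le j}Pu_iu_j+\sum_iPv_i+Pw\ \subseteq\ S^W.\tag{8}$$
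We shall show that $M=S^W$.

**Lemma 3.** $P$ is a polynomial ring, $S$ is finite over $P$, and $[\operatorname{Frac}S^W:\operatorname{Frac}P]=9$.

*Proof.* At a common zero of the $a_i$ and $N_i$ we have $b_i^3=N_i=0$. The formula for $h_{18}$ gives $t=0$. Then (2) gives $p_1=\dots=p_4=c_5=0$, so all the $t_i$ vanish. The six elements are therefore a system of parameters, and $S$ is free over $P$ of rank
$$2\cdot4\cdot5\cdot18\cdot24\cdot27=9\cdot51840.$$
By Minkowski's lemma $W$ acts faithfully on $S$, so $[\operatorname{Frac}S:\operatorname{Frac}S^W]=51840$. ∎

**Lemma 4.** For each $i$ we have $M[a_i^{-1}]=S^W[a_i^{-1}]$. In particular $M$ has rank 9 over $P$.

*Proof.* Let $\{i,j,k\}=\{1,2,3\}$ and work in chart $i$. Put
$$\mathcal O=\mathbb F_3[a_1,a_2,a_3,a_i^{-1},N_i],\qquad \mathcal A=\mathcal O[\beta_j,\beta_k]\subseteq S^W[a_i^{-1}].$$
By (7), $\mathcal A$ contains all thirteen invariants. In particular it contains $P$, so the six elements $a_1,a_2,a_3,N_i,\beta_j,\beta_k$ are algebraically independent. Thus $\mathcal A$ is integrally closed, and it is a polynomial ring in $\beta_j,\beta_k$ over $\mathcal O$.

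Consider leading forms with respect to total degree in $\beta_j,\beta_k$. Those of $N_j$ and $N_k$ are $\beta_j^3$ and $\beta_k^3$. For $0\le m,n\le2$, the module $M$ contains an element $z_{mn}$ whose leading form is $\beta_j^m\beta_k^n$ times a power of $a_i$:

- If $m+n\le2$, take $[ij]^m[ik]^n$.
- If $m+n\ge3$, take $\rho(\ell_i^2\ell_j^m\ell_k^n)$, which is $v_j$, $v_k$ or $w$. In the chart it equals
$$a_i^2\,\rho\big(X^2(a_jX+\beta_j)^m(a_kX+\beta_k)^n\big).$$
By (6), $\rho(X^{2+r})$ has degree less than $r$ for $1\le r\le 4$. So the leading form is $a_i^2\beta_j^m\beta_k^n$.

Up to units of $\mathcal O$, every monomial in $\beta_j,\beta_k$ is the leading form of exactly one product $N_j^rN_k^{r'}z_{mn}$. These products therefore form an $\mathcal O$-basis of $\mathcal A$. In other words, the nine $z_{mn}$ form a basis of $\mathcal A$ over $\mathcal O[N_j,N_k]=P[a_i^{-1}]$.

Hence $\mathcal A=M[a_i^{-1}]$, and $\operatorname{Frac}\mathcal A=\operatorname{Frac}S^W$ by Lemma 3. Since $S^W[a_i^{-1}]$ is integral over the integrally closed ring $\mathcal A$, the two are equal. ∎

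**Proposition 5.** $M=S^W$.

*Proof.* Let
$$\Lambda=P[U_1,U_2,U_3]/(a_1U_1+a_2U_2+a_3U_3),$$
and let $\Lambda_n$ be its part of degree $n$ in the $U_i$. Both $\Lambda$ and $\Lambda/a_1\Lambda$ are domains, because $\sum a_iU_i$ and $a_2U_2+a_3U_3$ are irreducible. So $\Lambda_n$ is a torsion-free $P$-module of rank $n+1$, and $a_2$ is a non-zero-divisor on $\Lambda_n/a_1\Lambda_n$.

Filter $M$ by the five partial sums in (8). By (R1) and (R2), the successive quotients are homomorphic images of
$$\Lambda_0,\quad\Lambda_1,\quad\Lambda_2,\quad\Lambda_1,\quad\Lambda_0.\tag{9}$$
Here $U_i\mapsto u_i$ in the second and third terms, and $U_i\mapsto v_i$ in the fourth. The ranks in (9) add up to
$$1+2+3+2+1=9=\operatorname{rank}M.$$
So each of the five kernels has rank zero. Being torsion-free, it vanishes. Thus the modules (9) are the successive quotients of $M$.

Since $a_1$ is a non-zero-divisor on each of them, $M/a_1M$ has a filtration with quotients of the form $\Lambda_n/a_1\Lambda_n$. Hence $a_2$ is a non-zero-divisor on $M/a_1M$.

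Let $z\in S^W$. By Lemma 4, $a_1^mz\in M$ and $a_2^nz\in M$ for some $m,n\ge0$. Take $m$ minimal. If $m>0$, then $a_2^n(a_1^mz)=a_1^m(a_2^nz)\in a_1M$. Hence $a_1^mz\in a_1M$, contradicting minimality. So $z\in M$. ∎

This proves that the thirteen invariants generate $S^W$. It also proves part 3 of the Theorem. Indeed, the Poincaré series of the five quotients, divided by that of $P$, are
$$\begin{gathered}1,\qquad q^{20}+q^{22}+q^{26}-q^{30},\\ q^{40}+q^{42}+q^{44}+q^{46}+q^{48}+q^{52}-q^{30}(q^{20}+q^{22}+q^{26}),\\ q^{58}+q^{60}+q^{64}-q^{68},\qquad q^{76}.\end{gathered}$$

## 5. The relations

The remaining relations all say that an invariant can be moved inside $\rho$. If $z(a,b,g)$ is unchanged by translations, then translating by $X$ gives
$$z(a,b,g)=z(a,\ell,f)\equiv z(a,\ell,0)\pmod f.$$
Therefore, for every $\varphi\in S[X]$,
$$z\cdot\rho(\varphi)=\rho\big(z(a,\ell,0)\,\varphi\big).\tag{10}$$

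To write this in terms of the generators, take formal variables $\lambda_1,\lambda_2,\lambda_3$. To each monomial $m$ in them we attach a polynomial $\langle m\rangle$ in the thirteen *symbols* $a_i,u_i,N_i,v_i,w$. In the rules below the indices need not be distinct, and $[ij]$ stands for $0$ or $\pm u_k$ as in §3:
$$\begin{aligned}
&\langle1\rangle=\langle\lambda_i\rangle=0,\qquad\langle\lambda_i\lambda_j\rangle=a_ia_j,\\
&\langle\lambda_i\lambda_j\lambda_k\rangle=a_j[ik]+a_k[ij]-a_2a_ia_ja_k,\\
&\langle\lambda_i^2\lambda_j\lambda_k\rangle=[ij][ik]-a_2a_i\big(a_j[ik]+a_k[ij]\big)+a_ia_ja_k[i2],\\
&\langle\lambda_1^2\lambda_2^2\lambda_3^2/\lambda_i\rangle=v_i,\qquad\langle\lambda_1^2\lambda_2^2\lambda_3^2\rangle=w.
\end{aligned}$$
Every other monomial is divisible by a cube, and we use the recursion
$$\langle\lambda_i^3m\rangle=N_i\langle m\rangle+a_2a_i\langle\lambda_i^2m\rangle+a_i^2\langle\lambda_2\lambda_im\rangle-a_2^2a_i^2\langle\lambda_im\rangle.$$
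Where a rule allows several choices of indices, fix any one. Extend $\langle\ \rangle$ linearly over $\mathbb F_3[a_1,a_2,a_3]$.

The value of $\langle m\rangle$ in $S^W$ is $\rho(m(\ell))$. In degree at most 4 this is (6) in chart $i$, and the recursion is (10) for $z=N_i$.

Let $\mathcal D$ be the set of the ten monomials of degree at least 4 that divide $\lambda_1^2\lambda_2^2\lambda_3^2$. For $m\in\mathcal D$, write $m(\lambda+aZ)=\sum_n m_nZ^n$ and put
$$\widehat m=m_2-a_2m_3+\lambda_2m_4+(a_2\lambda_2+a_2^3)m_5+(\lambda_2^2+a_2^2\lambda_2-a_2^4)m_6.$$
By (6), this is the polynomial $\rho(m(\ell))$ with $(b,g)$ replaced by $(\lambda,0)$. So (10) gives the relations
$$[ij]\,\langle m\rangle=a_i\langle\lambda_jm\rangle-a_j\langle\lambda_im\rangle\qquad(i<j,\ m\in\mathcal D),\tag{R3}$$
$$\langle m\rangle\langle m'\rangle=\langle\widehat m\,m'\rangle\qquad(m,m'\in\mathcal D\text{ of degree}\ge5).\tag{R4}$$
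For example, (R3) for $[12]$ and $m=\lambda_1^2\lambda_2^2$ is
$$a_1^3N_2-a_2^3N_1=u_3^3+a_1a_2^2u_3^2+a_1^2a_2^4u_3.$$

*Proof of part 2 of the Theorem.* Let $R$ be the commutative algebra on the thirteen symbols subject to (R1)–(R4). Let $M'\subseteq R$ be the $P$-submodule defined by the expression (8). By construction, every $\langle m\rangle$ lies in $M'$.

For the six $m\in\mathcal D$ of degree 4, the elements $\langle m\rangle$ are the six products $u_iu_j$, up to sign and modulo $\sum Pu_i$. Thus $M'$ is spanned by $1$, the $u_i$ and the $\langle m\rangle$ with $m\in\mathcal D$. By (R3), $u_iM'\subseteq M'$.

Let $z$ be one of $v_1,v_2,v_3,w$. We have just seen that $z$, $zu_i$ and $zu_iu_j$ lie in $M'$, and (R4) shows that $zv_i$ and $zw$ do too. So $M'$ contains 1 and is stable under all the generators. Hence $M'=R$.

By (R1) and (R2), the modules (9) surject onto the successive quotients of $M'$. These in turn surject onto those of $M$. The composites are isomorphisms by the proof of Proposition 5. So $R=M'\to M=S^W$ is an isomorphism. ∎

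## 6. Comparison with the generators of [MST]

It remains to match the two lists of generators. In [MST], the elements $x_4,x_8,y_{10},h_{12},h_{16},h_{18}$ are those of (2), and
$$x_{20}=h_{12}x_8+h_{16}x_4,\qquad y_{22}=h_{12}y_{10}-h_{18}x_4,\qquad y_{26}=h_{16}y_{10}+h_{18}x_8.$$
Thus $(u_1,u_2,u_3)=(-y_{26},y_{22},x_{20})$.

**Degrees 36, 48, 54.** The definitions in [MST] are
$$\begin{aligned}
x_{36}&=h_{12}^3-h_{12}^2x_4x_8-h_{12}x_{20}x_4+h_{12}x_4^2x_8^2-g_{24}x_4^3,\\
x_{48}&=h_{16}^3+h_{16}^2x_8^2+h_{16}x_8^4+g_{24}x_8^3,\\
x_{54}&=h_{18}^3+h_{18}^2x_8y_{10}+(x_8^2-h_{16})h_{18}y_{10}^2-g_{24}y_{10}^3,
\end{aligned}$$
where
$$\begin{aligned}g_{24}={}&-x_8t^8+y_{10}t^7+(x_4x_8-x_4^3)t^6+(x_4^2x_8-x_8^2)t^4\\&+(h_{18}+x_4^2y_{10}-x_8y_{10})t^3+(x_{20}-y_{10}^2)t^2-(y_{22}+x_4x_8y_{10})t.\end{aligned}$$
These are exactly $N_1,N_2,N_3$, provided that $g=g_{24}$.

To check this, write $F(0,0)=G(-te,e)=(h_{12}-\xi)^2+(te+x_8)(\nu-h_{16})$, where
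$$\begin{aligned}\xi&=th_{10}+t^3e=t^6+x_4t^4-x_8t^2+y_{10}t,\\ \nu&=t^2e^2-c_5e+t^3h_{10}=t^8-x_4t^6+(x_8-x_4^2)t^4+x_4x_8t^2+x_4y_{10}t.\end{aligned}$$
So $g=te\,h_{16}-\xi h_{12}-\xi^2-(te+x_8)\nu$, which expands to
$$\begin{aligned}te\,h_{16}-\xi h_{12}&+t^{12}-x_4^2t^8+y_{10}t^7-x_4^3t^6+(x_8^2-x_4^2x_8)t^4\\&+(x_4^2-x_8)y_{10}t^3-(y_{10}^2+x_4x_8^2)t^2-x_4x_8y_{10}t.\end{aligned}$$
Substituting the definitions of $x_{20}$, $y_{22}$ and then $h_{18}$ into $g_{24}$ gives the same expression.

**Degrees 58, 60, 64, 76.** The last four generators are defined in [MST] by
$$\begin{aligned}
x_4y_{58}&=x_{36}x_8^2y_{10}-x_{20}^2y_{22},& x_4y_{64}&=y_{58}y_{10}-x_{20}y_{22}y_{26}-y_{22}^2x_8^3,\\
x_4y_{60}&=x_{36}x_8y_{10}^2-x_{20}y_{22}^2,& x_4y_{76}&=y_{58}y_{22}+y_{60}x_{20}+x_{20}y_{22}^2x_8^2.
\end{aligned}$$
Work in chart 1. Write $\ell_2=cX+\beta$, $\ell_3=yX+\delta$ and $f=X^3+cX^2+\theta X+\gamma$, so that $c=-x_8$, $y=y_{10}$ and $\theta=c^2-\beta$. Then
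$$x_{20}=x_4\beta,\qquad y_{22}=-x_4\delta,\qquad y_{26}=y\beta-c\delta,\qquad x_{36}=-x_4^3\gamma,$$
and therefore
$$\begin{aligned}
y_{58}&=x_4^2(\beta^2\delta-c^2y\gamma),& y_{64}&=x_4(c^3\delta^2-y\beta^2\delta-c\beta\delta^2-c^2y^2\gamma),\\
y_{60}&=x_4^2(cy^2\gamma-\beta\delta^2),& y_{76}&=x_4^2(\beta^2\delta^2+c^2\beta\delta^2+cy^2\beta\gamma+c^2y\gamma\delta).
\end{aligned}$$

On the other hand, (6) gives these values.

| | $n=1$ | $n=2$ | $n=3$ | $n=4$ |
|---|---|---|---|---|
| $\rho(X^n\ell_2)$ | $c$ | $-\theta$ | $0$ | $\theta^2-c\gamma$ |
| $\rho_n:=\rho(X^n\ell_2^2)$ | $-c\beta-c^3$ | $-\beta\theta$ | $c\theta^2-c^2\gamma$ | $-\theta^3-c\theta\gamma$ |

Put $\zeta=x_4\theta=x_4x_8^2-x_{20}$. Since $\ell_1=x_4X$, we obtain
$$\begin{aligned}
v_3&=x_4^2(y\rho_3+\delta\rho_2)&&=y_{58}+x_8^2x_{20}y_{22}-x_8y_{10}\zeta^2,\\
v_2&=x_4^2\big(y^2(\theta^2-c\gamma)-\theta\delta^2\big)&&=-y_{60}-x_8^2y_{22}^2+y_{10}^2\zeta^2,\\
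v_1&=x_4(y^2\rho_3-y\delta\rho_2+\delta^2\rho_1)&&=y_{64}-x_4x_8y_{26}^2-x_8^3y_{10}^2(x_{20}+x_4x_8^2),\\
w&=x_4^2(y^2\rho_4-y\delta\rho_3+\delta^2\rho_2)&&=y_{76}-x_8^2y_{60}+y_{10}\zeta^2(y_{26}-x_8^2y_{10}).
\end{aligned}$$
This is an invertible triangular substitution. It shows that $y_{58},y_{60},y_{64},y_{76}$ lie in $S^W$ and may replace $v_3,v_2,v_1,w$ as generators. It also turns (R1)–(R4) into a complete set of relations for the generators of [MST]. The Theorem is proved. ∎
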